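\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cG}{\mathcal{G}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmB}{Theorem \ref{thm:B}}
\newtheorem*{thmE}{Theorem \ref{thm:E}}
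\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\title{A Short Proof of Sato-Tate for Abelian Surfaces\\ with Real or Quaternionic Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short deduction of N.~Taylor's cases of the Sato-Tate conjecture from the potential automorphy theorem of Allen et al. It needs no list of Sato-Tate groups, and it also applies over CM fields. Separately, we replace Taylor's numerical bounds on Frobenius traces in the remaining real multiplication case by stronger ones that can be checked by hand.
\end{abstract}

\section{Introduction}

Suppose a curve of genus $2$ over a number field $F$ has good reduction at a prime $v$ of norm $q_v$. Its reduction has $q_v+1-a_v\sqrt{q_v}$ points, where $a_v\in[-4,4]$ depends only on the Jacobian. The Sato-Tate conjecture predicts, for any abelian surface $A/F$, that these normalized traces are distributed like the traces of random elements of a compact group $ST_A$.

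The $52$ possible groups were found in \cite{FKRS}. After Harris's work on pairs of elliptic curves \cite{Har}, Johansson \cite{Joh} settled most non-generic cases over totally real fields. N.~Taylor \cite[Theorems 3.4 and 3.6]{Tay} added the Galois type $\mathbf B[C_2]$ with CM endomorphism field, and the four types $\mathbf E[D_n]$. We reprove his two theorems in the following form.

\begin{thmB}
Let $A/F$ be an abelian surface with $\End(A_{\Qbar})\otimes\R\simeq\R\times\R$. If the smallest extension of $F$ over which all endomorphisms are defined is totally real or CM, then $A$ satisfies the Sato-Tate conjecture.
\end{thmB}

\begin{thmE}
Let $A/F$ be an abelian surface with $\End(A_{\Qbar})\otimes\R\simeq M_2(\R)$. If $F$ is totally real or CM, then $A$ satisfies the Sato-Tate conjecture.
\end{thmE}

As in \cite{Tay}, the deep input is potential automorphy \cite{ACC}. Its combination with base change and an induction theorem is the method of \cite{HSBT}. Rankin-Selberg and Asai $L$-functions were brought to this problem in \cite{Har} and \cite{Joh}. We keep these tools, and shorten the deduction in two ways.

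First, we work with sums over primes. These are linear in the test function, so Artin's identity for the trivial character reduces everything to cyclic extensions, with no twists, and the test functions need not be characters. For real multiplication we can then take one component of $ST_A$ at a time. Squaring identifies the classes in the second component with those of $\SU(2)$. We never have to classify the representations of $ST_A$, or match its induced and extended representations with Galois representations.

Second, for quaternionic multiplication we obtain the required rank $2$ system from the single formula $\delta^{-1}\rho$, where $\rho$ is the Galois action on $H^1$ and $\delta$ lifts the action on endomorphisms. Its compatibility follows from Weil's theorem on traces of endomorphisms. The resulting tensor decomposition is known. It is in \cite[\S3.3]{Tay} and \cite[\S9.2]{BCGP}, it was generalized in \cite{FG} and \cite{Mud}, and the use of Tate's lifting theorem goes back to Ribet \cite{Rib}. The closest earlier proof is that of Fit\'e and Guitart \cite{FG}, which is uniform over totally real fields. It uses systems of isogenies and their cocycles, an auxiliary abelian variety of $\GL_2$-type, oddness, and a determination of $ST_A$. None of these is needed here.

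Simple and non-simple surfaces are handled together, and no case is quoted from \cite{Har}, \cite{Joh} or \cite{Tay}. We also dispense with the theorem of Grbac and Shahidi \cite{GS} used in \cite{Tay}, whose proof relies on the endoscopic classification for unitary groups.

Section 2 states the conjecture and the results we quote, and Section 3 proves both theorems. Section 4 is a supplement, on which nothing else depends. It gives a proof by hand of \cite[Theorems 4.3 and 4.4]{Tay}, with better constants.

\section{Setup}

\subsection{The Conjecture}

Fix a prime $\ell$ and identify $\Qbar_\ell$ with $\C$. Let $V=H^1(A_{\Qbar},\Qbar_\ell)$. A polarization makes $V$ symplectic, and we write $\cG$ for the Zariski closure of the image of $\rho:G_F\to\GSp(V)$. This group is reductive and contains the scalars. Let $\nu$ be its similitude character, so that $\nu\circ\rho$ is the inverse cyclotomic character. The group $ST_A$ is a maximal compact subgroup of $\cG^1=\ker\nu$. For almost all $v$, the element $q_v^{-1/2}\rho(\Frob_v)$ is conjugate in $\cG^1$ into a unique conjugacy class $s(v)$ of $ST_A$. Frobenius elements are geometric throughout. For this construction, in the dual language of Tate modules, see \cite[\S2]{FKRS} or \cite[\S2.1]{Joh}.

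\begin{conj}\label{conj}
Ordered by $q_v$, the classes $s(v)$ are equidistributed for the image of the Haar probability measure of $ST_A$.
\end{conj}

We say that $A$ has type $\mathbf B$ or type $\mathbf E$ if $\End(A_{\Qbar})\otimes\R$ is $\R\times\R$ or $M_2(\R)$ respectively. The algebra $D=\End(A_{\Qbar})^{\mathrm{op}}\otimes\Qbar$ acts on $V$ by pullback. The only further fact about $\cG$ that we quote is the description of its identity component $\cG^0$.

\begin{thm}[{\cite[Theorem 2.16 and \S4]{FKRS}}]\label{thm:conn}
For every $\ell$, the group $\cG^0$ is generated by the scalars and the following subgroup of $\Sp(V)$.
\begin{itemize}
\item Type $\mathbf B$: $\SL(V_1)\times\SL(V_2)$, where the idempotents of $D$ split $V$ into orthogonal symplectic planes $V_1,V_2$.
\item Type $\mathbf E$: $\SL(V_1)\otimes1$, where $V=V_1\otimes W$, both factors are planes, and $D$ acts on $W$.
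\end{itemize}
\end{thm}

In particular, every sufficiently small open subgroup of $G_F$ has Zariski dense image in this group.

\subsection{Proof strategy}

Finitely many primes will always be ignored. Let $f$ be a bounded function on the primes of $F$. For a finite extension $E/F$, let $n_E(v)$ count the primes $w\mid v$ of $E$ with $q_w=q_v$. We say that $f$ \emph{cancels over $E$} if
\[
\sum_{q_v\le x}n_E(v)f(v)=o(x/\log x).
\]
The primes $w$ just counted have $\Frob_w$ conjugate to $\Frob_v$, and only $O(\sqrt x)$ other primes of $E$ have norm at most $x$. So when $f(v)$ is given by a formula in $q_v$ and the class of $\Frob_v$, we may test cancellation over $E$ by summing the same formula over the primes of $E$. By the Peter-Weyl theorem and the prime ideal theorem, Conjecture \ref{conj} holds if $\Tr r(s(v))$ cancels over $F$ for every nontrivial irreducible representation $r$ of $ST_A$.

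\begin{lem}\label{lem:artin}
Let $M/F$ be a finite Galois extension. If $f$ cancels over every intermediate field $E$ with $M/E$ cyclic, then $f$ cancels over $F$.
\end{lem}

\begin{proof}
Artin's theorem \cite[\S13.1]{SerRep} gives $1=\sum_H c_H\Ind_H^{\Gal(M/F)}1$, where $H$ runs over cyclic subgroups and $c_H\in\Q$. Evaluated at $\Frob_v$, this reads $1=\sum_H c_H\,n_{M^H}(v)$. Multiply by $f(v)$ and sum.
\end{proof}

An $\ell$-adic representation $X$ of $G_E$ is \emph{pure of weight $m$} if, for almost all $v$, it is unramified and the eigenvalues of $q_v^{-m/2}X(\Frob_v)$ have absolute value $1$. We write $a_X(v)$ for their sum. We call $X$ \emph{cuspidal over $E$} if these eigenvalues are the Satake parameters of a cuspidal automorphic representation of $\GL_{\dim X}(\mathbb A_E)$.

A \emph{weakly compatible system} \cite[\S7.1]{ACC} is a family of semisimple $\lambda$-adic representations, indexed by the primes $\lambda$ of a number field, with the following properties. Outside a fixed finite set $S$ and the residue characteristic of $\lambda$, they are unramified, with Frobenius polynomials defined over that number field and independent of $\lambda$. At the residue characteristic they are de Rham, and crystalline outside $S$, with Hodge-Tate weights independent of $\lambda$. The system is \emph{strongly irreducible} if its members are irreducible on all open subgroups.

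\begin{thm}[Allen et al.]\label{thm:acc}
Let $L$ be totally real or CM. Let $\rho_1,\rho_2$ be pure members of strongly irreducible rank $2$ weakly compatible systems of representations of $G_L$, with Hodge-Tate weights $\{0,1\}$ at every embedding. Given $k,l\ge0$, there is a CM field $M\supseteq L$, finite and Galois over $\Q$, such that $\Sym^k\rho_1$ and $\Sym^l\rho_2$ are cuspidal over every $E$ with $L\subseteq E\subseteq M$ and $M/E$ cyclic.
\end{thm}

For $E=M$ this is \cite[Theorem 7.1.10]{ACC}, applied over the Galois closure of $L(i)$. That theorem treats finitely many systems at once; \cite{Tay} quotes its corollary for one system, and the form for two is also recorded in \cite[Theorem 2.2]{Amri}. The choice of complex embedding of the coefficients is immaterial by \cite[Th\'eor\`eme 3.13]{Clo}. The passage from $M$ to $E$ is soluble descent \cite[Proposition 6.5.13]{ACC}. It applies because $E$ is totally real or CM and the symmetric powers are irreducible on $G_M$.

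We turn to the analytic input. Every cuspidal representation $\pi$ in this paper has unitary Satake matrices $t_v$ at almost all $v$, and we put $a_\pi(v)=\Tr t_v$. All $L$-functions are partial. We use three classical facts.

\begin{enumerate}
\item[(L1)] If the $U_v$ are unitary matrices of a fixed size, and $\prod_v\det(1-U_vq_v^{-s})^{-1}$ extends to $\Re s\ge1$ without zeros or poles, then $\sum_{q_v\le x}\Tr U_v=o(x/\log x)$ \cite[Appendix to Chapter I]{SerAb}.

\item[(L2)] For cuspidal $\pi,\pi'$, the function $L(s,\pi\times\pi')$ is meromorphic without zeros on $\Re s\ge1$. It has a pole at $1+it$ exactly when $\pi'\simeq\pi^\vee\otimes|\det|^{-it}$ (\cite[Proposition 3.6]{JS}, \cite[Theorem 5.2]{Sha}).

\item[(L3)] Let $K/E$ be quadratic and let $\pi$ be cuspidal over $K$. Put $U_v^\pm=t_w\otimes t_{w'}$ if $v$ splits as $ww'$. If $v$ is inert and $w\mid v$, define $U_v^\pm(y\otimes z)=\pm\, t_wz\otimes y$. The Asai $L$-functions $L^\pm(s)=\prod_v\det(1-U_v^\pm q_v^{-s})^{-1}$ are meromorphic on $\Re s\ge1$ \cite{FZ} and have no zeros there \cite[Theorem 5.1]{Sha}.
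\end{enumerate}

In (L3), Shahidi's theorem is applied to the Siegel parabolic of $\mathrm U(n,n)$. Twisting $\pi$ by unitary Hecke characters gives both signs and every point of the line $\Re s=1$.

\begin{prop}\label{prop:an}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\pi,\pi'$ be cuspidal over $E$, with $|a_\pi(v)|\ne|a_{\pi'}(v)|$ for infinitely many $v$. Then
\[
\sum_{q_v\le x}a_\pi(v)a_{\pi'}(v)=o(x/\log x).
\]
\item[(b)] Let $K/E$ be quadratic with conjugation $\sigma$. Let $\pi$ be cuspidal over $K$, with $|a_\pi(w)|\ne|a_\pi(\sigma w)|$ for infinitely many $w$. Then
\[
\sum_{q_v\le x,\ v\text{ inert in }K}a_\pi(v\mathcal O_K)=o(x/\log x).
\]
\end{enumerate}
\end{prop}

\begin{proof}
In (a) the hypothesis excludes a pole in (L2), so (L1) applies. For (b) we use, as in \cite{Tay}, the identity of Euler products $L^+(s)L^-(s)=L(s,\pi\times\pi^\sigma)$. On $\Re s\ge1$ the right side has no pole and neither factor has a zero, so neither factor has a pole. Apply (L1) to both and subtract. The split primes drop out, and at an inert prime $\Tr U_v^\pm=\pm a_\pi(v\mathcal O_K)$.
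\end{proof}

\section{Sato-Tate for types $\mathbf B$ and $\mathbf E$}

\subsection{Preliminaries}

The group $G_F$ acts $\Qbar$-linearly on $D$ through a finite quotient, and on $V$ this action is conjugation by $\rho$. Let $G_L$ be the subgroup fixing the center of $D$ pointwise. In type $\mathbf B$, the field $L$ is the endomorphism field, and $[L:F]\le2$. In type $\mathbf E$, we have $L=F$.

There is a continuous homomorphism $\delta:G_L\to D^\times$, with finite image, such that $g$ acts on $D$ as conjugation by $\delta(g)$. In type $\mathbf B$ we take $\delta=1$. In type $\mathbf E$ this is Tate's theorem that a continuous homomorphism $G_F\to\PGL_2(\Qbar)$ with finite image has a continuous lift to $\GL_2(\Qbar)$ with finite image \cite[\S6]{SerWt}. The operator
\[
\theta(g)=\delta(g)^{-1}\rho(g)
\]
commutes with $D$, and so $\theta(g)\theta(h)=\delta(h)^{-1}\theta(g)\rho(h)=\theta(gh)$. Write $1=e_1+e_2$ with $e_1,e_2$ primitive idempotents of $D$, and let $\rho_i$ be the representation $\theta$ of $G_L$ on the plane $e_iV$. Then $\rho|_{G_L}=\rho_1\oplus\rho_2$ in type $\mathbf B$, and $\rho=\rho_1\otimes\delta$ in type $\mathbf E$.

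\begin{lem}\label{lem:sys}
Each $\rho_i$ is pure of weight $1$ and belongs to a strongly irreducible rank $2$ weakly compatible system with Hodge-Tate weights $\{0,1\}$.
\end{lem}

\begin{proof}
The $e_i$ and the values of $\delta$ have coefficients in one number field. For each of its primes $\lambda\mid p$, the same formula defines a representation on $e_iH^1(A_{\Qbar},\Qbar_p)$. Let $S$ consist of the primes of $L$ where $A$ has bad reduction or $\delta$ ramifies. For $v\notin S$ prime to $p$, the trace of $\Frob_v^n$ on this representation is the trace of
\[
e_i\,\delta(\Frob_v)^{-n}\varphi_v^n
\]
on $H^1$ of the reduction of $A$, where $\varphi_v$ is the Frobenius endomorphism. This operator is a fixed linear combination of endomorphisms of the reduction over $\overline{\mathbb F}_v$. Their traces are integers independent of $p$, by Weil's theorem \cite[\S19, Theorem 4]{Mum}. So the Frobenius polynomials are independent of $\lambda$.

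On the open subgroup $\ker\delta$, which contains the inertia groups outside $S$, our representation is a summand of $H^1$. Hence it is pure of weight $1$, de Rham with weights among $0$ and $1$, and unramified or crystalline where required. By Theorem \ref{thm:conn}, on any small open subgroup it is irreducible with inverse cyclotomic determinant. It is therefore strongly irreducible, and its two Hodge-Tate weights add up to $1$.
\end{proof}

One lemma will verify the hypothesis of Proposition \ref{prop:an} in all cases.

\begin{lem}\label{lem:diff}
Let $E/L$ be finite and let $X=\Sym^k\rho_1$ with $k\ge1$. Let $Y$ be a representation of $G_E$ with finite image or, in type $\mathbf B$, a symmetric power of $\rho_2$. Then $|a_X(v)|\ne|a_Y(v)|$ for infinitely many primes $v$ of $E$.
\end{lem}

\begin{proof}
The number $|a_X(v)|^2$ is the trace of $\Frob_v$ on $X\otimes X^\vee$, and likewise for $Y$. If the lemma failed, $X\otimes X^\vee$ and $Y\otimes Y^\vee$ would have the same character, by Chebotarev. Restricting to a small open subgroup and taking Zariski closures, we would get an equality of characters of $\cG^0$. But on $\SL(V_1)$ the first is nonconstant and the second is constant.
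\end{proof}

\subsection{Type $\mathbf B$}

Let $\chi_k$ be the character of the $k$-th symmetric power of the standard representation of $\SU(2)$.

\begin{thm}\label{thm:B}
If $A$ has type $\mathbf B$ and $L$ is totally real or CM, then Conjecture \ref{conj} holds for $A/F$.
\end{thm}

\begin{proof}
The elements of $G=ST_A$ either preserve or interchange $V_1$ and $V_2$. Those that preserve them lie in $\SL(V_1)\times\SL(V_2)$, and form $G^0=ST_{A_L}\simeq\SU(2)\times\SU(2)$.

\emph{The conjecture over $L$.} A nontrivial irreducible character of $G^0$ takes the value $a_X(w)a_Y(w)$ at $s(w)$, where $X=\Sym^k\rho_1$ and $Y=\Sym^l\rho_2$. By symmetry we may assume $k\ge1$. Take $M$ from Theorem \ref{thm:acc}, which applies by Lemma \ref{lem:sys}. By Proposition \ref{prop:an}(a) and Lemma \ref{lem:diff}, the function $a_Xa_Y$ cancels over each $E$ between $L$ and $M$ with $M/E$ cyclic. By Lemma \ref{lem:artin} it cancels over $L$. This proves the conjecture for $A_L$.

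Now suppose $[L:F]=2$. The class $s(v)$ lies in $G^0$ exactly when $v$ splits in $L$. Each such $v$ gives two primes of $L$ with the same norm and the same class in $G$. So the result over $L$ gives the correct average for every continuous class function on $G$ supported on $G^0$.

\emph{The other component.} Choose a basis of $V_1$ in which the first factor of $G^0$ is $\SU(2)$, and carry it to $V_2$ by an element of $G\setminus G^0$. Then $G\setminus G^0$ consists of the matrices
\[
g=\begin{pmatrix}0&a\\ b&0\end{pmatrix},\quad a,b\in\SU(2),
\qquad\text{and}\qquad
g^2=\begin{pmatrix}ab&0\\0&ba\end{pmatrix}.
\]
Conjugation by $\diag(u,ua)$ takes $g$ to $\left(\begin{smallmatrix}0&1\\ uabu^{-1}&0\end{smallmatrix}\right)$. So a continuous class function of $g$ is a continuous class function of $ab$, and $ab$ is Haar distributed when $g$ is. It therefore suffices to test the class functions
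\[
h_k(g)=\chi_k(g^2|_{V_1})\ \text{ for }g\notin G^0,\qquad h_k(g)=0\ \text{ for }g\in G^0.
\]
The function $h_0$ has the correct average because half of the primes are inert. For $k\ge1$ we must show that $h_k(s(v))$ cancels over $F$.

Take $M$ from Theorem \ref{thm:acc} for $X=\Sym^k\rho_1$, and let $F\subseteq E\subseteq M$ with $M/E$ cyclic. If $L\subseteq E$, then $h_k$ vanishes on all Frobenius classes of $E$. Otherwise $K=EL$ is quadratic over $E$, and $X$ is cuspidal over $K$ because $M/K$ is cyclic. For a prime $v$ of $E$ we then have
\[
h_k(s(v))=\begin{cases}0&\text{if $v$ splits in $K$,}\\ a_X(v\mathcal O_K)&\text{if $v$ is inert in $K$,}\end{cases}
\]
since in the second case $v\mathcal O_K$ has Frobenius $\Frob_v^2$ and norm $q_v^2$. A lift of the conjugation $\sigma$ of $K/E$ interchanges $V_1$ and $V_2$, so $a_X(\sigma w)=a_{\Sym^k\rho_2}(w)$. Lemma \ref{lem:diff} and Proposition \ref{prop:an}(b) now give cancellation over $E$, and Lemma \ref{lem:artin} gives it over $F$.
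\end{proof}

\subsection{Type $\mathbf E$}

\begin{thm}\label{thm:E}
If $A$ has type $\mathbf E$ and $F$ is totally real or CM, then Conjecture \ref{conj} holds for $A/F$.
\end{thm}

\begin{proof}
Let $\Gamma=\delta(G_F)$. Modulo scalars, $\Gamma$ is a finite subgroup of $\Aut(M_2(\R))=\PGL_2(\R)$, so it has a cyclic subgroup of index at most $2$. A central extension of a cyclic group is abelian. Hence $\Gamma$ has an abelian subgroup of index at most $2$.

Since $\rho=\rho_1\otimes\delta$ and $\cG$ contains $\GL(V_1)\otimes1$, the tensor product maps $\GL(V_1)\times\Gamma$ onto $\cG$. Let $r$ be a nontrivial irreducible representation of $ST_A$. Extend it to the complexification $\cG^1$. Extend it further to $\cG=(\C^\times\times\cG^1)/\{\pm1\}$ by letting a scalar $z$ act as $1$ or as $z$, according to the sign of $r(-1)$. The pullback to $\GL(V_1)\times\Gamma$ is irreducible, so it has the form $(\Sym^k\otimes\det^m)\otimes\eta$ with $\eta$ an irreducible representation of $\Gamma$. The character $\nu$ is trivial on $ST_A$ and equals $\det$ on $\GL(V_1)$, so after twisting by $\nu^{-m}$ we may assume $m=0$. Thus
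\[
\Tr r(s(v))=a_X(v)\,\Tr\eta(\delta(\Frob_v)),\qquad X=\Sym^k\rho_1.
\]

If $k=0$, then $\eta$ is nontrivial and this function cancels by Chebotarev. If $k\ge1$, take $M$ from Theorem \ref{thm:acc}, and let $F\subseteq E\subseteq M$ with $M/E$ cyclic. By the first paragraph, each irreducible constituent $Y$ of $\eta\circ\delta|_{G_E}$ is a character or is induced from a character of a quadratic extension. So $Y$ is cuspidal over $E$, by class field theory or by \cite[Proposition 12.1]{JL}. Each $a_Xa_Y$ cancels over $E$ by Lemma \ref{lem:diff} and Proposition \ref{prop:an}(a). Summing over $Y$ and applying Lemma \ref{lem:artin} finishes the proof.
\end{proof}

\section{Other asymptotics}

When $L$ is neither totally real nor CM, Theorem \ref{thm:acc} is unavailable. Write $T^4-a_1T^3+a_2T^2-a_1T+1$ for the characteristic polynomial of $s(v)$. Taylor \cite[Theorems 4.3 and 4.4]{Tay} obtains the following with the constants $\pm2.47$, $3.57$ and $0.43$, by minimizing two polynomials numerically.

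\begin{thm}
Let $F$ be totally real and let $A/F$ have type $\mathbf B$, with $L/F$ any quadratic extension. Each of the inequalities
\[
a_1>2.7,\qquad a_1<-2.7,\qquad a_2>3.7,\qquad a_2<0.3
\]
holds for a set of primes of positive lower density.
\end{thm}

Like Taylor, we average polynomials of controlled sign, a method of Serre that is also used in \cite{KS2}. The saving comes from knowing every moment of total degree at most $7$. We quote the following facts about cuspidal representations $\pi,\pi'$ of $\GL_2$.
\begin{itemize}
\item For $k\le4$, the lift $\Sym^k\pi$ is automorphic. It is cuspidal if no $\Sym^j\pi$ with $1\le j\le3$ is isomorphic to its twist by a nontrivial character \cite{GJ,KS1,Kim,KS2}.
\item The products $\pi\boxtimes\pi'$ and $\Sym^2\pi\boxtimes\pi'$ are isobaric automorphic representations \cite{Ram,KS1}.
\end{itemize}
In this section we regard $\chi_k$ as a polynomial of degree $k$ in the trace.

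\begin{proof}
Positive lower density passes from a finite extension down to $F$, through the primes of degree one. By \cite[Theorem 9.2.8 and \S9.1]{BCGP}, after a finite totally real extension of $F$, the representation $\rho$ is still irreducible and is attached to an algebraic cuspidal representation of $\GL_4$. This is isomorphic to its twist by the character of $L/F$. Its unitary base change to $L$ is therefore $\pi\boxplus\pi'$, with $\pi,\pi'$ cuspidal on $\GL_2$ \cite[Chapter 3, Theorems 4.2 and 5.1]{AC}. Their archimedean exponents lie in $\frac12+\mathbb Z$, so their central characters are algebraic.

These central characters are trivial. Indeed, let $\psi$ be the $\ell$-adic character attached to either one. By Chebotarev, $\psi(g)$ is an eigenvalue of $(\wedge^2\otimes\nu^{-1})(\rho(g))$ for every $g\in G_L$. Multiplying $g$ by products of commutators leaves $\psi(g)$ unchanged, and moves $\rho(g)$ through a Zariski dense subset of $\rho(g)(\SL(V_1)\times\SL(V_2))$. That coset contains a scalar, at which all the eigenvalues are $1$. So $\psi(g)=1$. It follows that $x=a_\pi(w)$ and $y=a_{\pi'}(w)$ are $a_{\rho_1}(w)$ and $a_{\rho_2}(w)$ in some order, and that $a_1=x+y$ and $a_2=2+xy$.

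No nonzero polynomial $P(x,y)$ vanishes at almost all primes with Frobenius in a given coset of an open normal subgroup of $G_L$. To see this, multiply together the polynomials $P(\pm x,\pm y)$ and $P(\pm y,\pm x)$. The product is a nonzero symmetric polynomial in $x^2,y^2$. It defines a nonzero regular function on $\cG^0$, and the image of the coset is Zariski dense there.

A self-twist of $\Sym^j\pi$ by $\mu\ne1$ would have finite order and force $\chi_j(x)=0$ whenever $\mu(w)\ne1$. We have just excluded this, so $\Sym^k\pi$ and likewise $\Sym^k\pi'$ are cuspidal for $k\le4$. The previous paragraph also supplies the hypothesis of Proposition \ref{prop:an}(a), both here and below. Hence $\chi_k(x)\chi_l(y)$ cancels over $L$ for $k,l\le4$ not both zero.

Next let $k\ge5$ and $k+l\le7$. Then $\tau=\Sym^{k-4}\pi\boxtimes\Sym^l\pi'$ is automorphic, and it is cuspidal if $l=0$. If $l>0$, then $L(s,\tau\times\tau^\vee)$ is $\zeta_L(s)$ times a product of the Rankin-Selberg functions just used. Its pole at $s=1$ is simple, so by (L2) $\tau$ has only one cuspidal summand. Applying Proposition \ref{prop:an}(a) to $\Sym^4\pi$ and $\tau$, we see that
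\[
\chi_4(x)\chi_{k-4}(x)\chi_l(y)=\bigl(\chi_k(x)+\chi_{k-2}(x)+\dots+\chi_{8-k}(x)\bigr)\chi_l(y)
\]
cancels. By induction on $k$, and by symmetry, $\chi_k(x)\chi_l(y)$ cancels whenever $0<k+l\le7$.

Polynomials of degree at most $7$ thus average as if $x,y$ were independent, with odd moments $0$ and with second, fourth and sixth moments $1,2,5$. Put $t=x+y$. Then $t^2,t^4,t^6$ have averages $2,10,70$, and $xyt^2,xyt^4$ have averages $2,16$. So with $Q=(t^2-1)^2$, the averages of $Q$, $t^2Q$ and $xyQ$ are $7$, $52$ and $12$. Therefore
\begin{align*}
(t-2.7)(t+3)^2Q&\quad\text{has average}\quad 6\cdot52-2.7\,(52+9\cdot7)=1.5,\\
(xy-1.7)\,Q&\quad\text{has average}\quad 12-1.7\cdot7=0.1.
\end{align*}
A bounded function with positive average is positive on a set of positive lower density. This gives $a_1>2.7$ and $a_2>3.7$. The substitutions $(x,y)\mapsto(-x,-y)$ and $(x,y)\mapsto(-x,y)$ preserve the moments and give the other two inequalities.
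\end{proof}

\begin{rmk}
The optimality statements in the appendix of \cite{Tay} concern a fixed list of moments. That list omits $x^5y$, $x^5y^2$, $x^6y$ and their mirror images, so there is no conflict.
\end{rmk}

\end{document}
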